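\documentclass{article}
\usepackage{amsmath}
\begin{document}
\title{Muon-proton Colliders: A Simultaneous Limit\\ on All Contact Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limits on $\mu q$ contact interactions at muon-proton ($\mu p$) colliders have been projected for one coupling at a time. They do not apply when the interference terms of several couplings cancel. We construct a weighted sum over $\mu^+p$ and $\mu^-p$ events from which the leading-order interference drops out for arbitrary parton distributions. The remainder is positive definite, so one number bounds all vector, scalar and tensor couplings together. We give the limit in closed form and prove that, for an ideal detector, no inclusive analysis of the same unpolarized data can raise its scale by more than 18\%. At four FCC-based colliders the simultaneous reach is 60--219 TeV, above 24 of the 32 published one-coupling limits. A second sum improves all 32, by factors of 1.15 to 2.0.
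\end{abstract}

\section*{Introduction}

A muon beam stored next to a proton ring would bring deep inelastic scattering to multi-TeV energies, and several such machines are under discussion \cite{cw,lhmuc}. Cheung \cite{c98} estimated their sensitivity to leptoquarks, leptogluons, $R$-parity violating squarks and contact interactions. He found a contact scale $\Lambda\sim10\sqrt s$, growing with the luminosity as ${\cal L}^{1/4}$, and later raised it to about $40\sqrt s$ \cite{c00}. Aydin {\it et al.} \cite{aydin} extended the study to FCC-based designs. The colliders that we use are listed in Table \ref{t1}.

Each of these projections varies a single parameter. The sensitivity then comes largely from interference with the standard model (SM). A heavy sector generally induces several couplings, however, and their interference terms can cancel. Such flat directions are well known. The usual remedy is beam polarization \cite{bpw,bbs}, which does not help for operators that have no interference at all. Numerical fits that keep the quadratic terms also give bounded regions, as in the global analyses of $eq$ couplings \cite{bchz,zar} and in dilepton tails \cite{gm}.

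Here we isolate the quadratic terms analytically. This gives a limit valid for every combination of couplings, and a proof that the limit is nearly the best possible. Event weighting is the method of optimal observables \cite{oo}, and choosing weights orthogonal to unwanted terms goes back to Neyman \cite{neyman}. To our knowledge, the weight constructed below, its positivity and the two-sided bound on the reach are new. We treat only contact interactions, and leave the resonance limits of Ref.~\cite{c98} as they are. All numbers are evaluated from the formulas given here, without simulation.

\begin{table}[t]
\caption{\label{t1}Collider designs. The first is from Ref.~\cite{c98} and has efficiency 0.8. The others are from Ref.~\cite{aydin} and have efficiency 1. The last three columns are defined in the text.}
\centering
\begin{tabular}{cccccc}
$E_\mu\otimes E_p$ (TeV)&$\sqrt s$ (TeV)&${\cal L}$ (fb$^{-1}$)&$1/y_1$&${\cal N}$&$10^4V$\\ \hline\hline
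$2\otimes3$&4.9&280&$1/0.95$&190.1&3.53\\
$0.75\otimes50$&12.2&50&$1+x/2.226$&35.93&5.30\\
$1.5\otimes50$&17.3&50&$1+x/4.452$&25.41&3.96\\
$3\otimes50$&24.5&50&$1+x/8.905$&17.97&3.44\\
$20\otimes50$&63.2&50&$1+x/59.37$&6.958&3.08
\end{tabular}
\end{table}

\section*{Physics Potential}

We consider inclusive neutral-current scattering with unpolarized beams. The luminosity ${\cal L}$, which includes any efficiency, is shared equally between $\mu^+$ and $\mu^-$. In this section we use the leading-order parton model at a fixed factorization scale, with $Q^2\gg m_Z^2$. The parton distributions are arbitrary non-negative functions. Corrections to these approximations are examined at the end.

\subsection*{Contact Interactions}

The vector operators are
\begin{equation}
L_{NC}=\sum_{q}\sum_{\alpha,\beta=L,R}\eta^q_{\alpha\beta}\,
(\bar\mu_\alpha\gamma_\nu\mu_\alpha)(\bar q_\beta\gamma^\nu q_\beta),
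\qquad \eta=\pm\frac{4\pi}{\Lambda^2},
\end{equation}
with $q=u,d,s,c,b$. With $Q^2=sxy$, the reduced amplitudes \cite{c98,bchz} can be written as
\begin{equation}\label{amp}
Q^2M^q_{\alpha\beta}=a^q_{\alpha\beta}+Q^2\eta^q_{\alpha\beta}
+z^q_{\alpha\beta}\frac{m_Z^2}{Q^2+m_Z^2}.
\end{equation}
Here $z^q_{\alpha\beta}=e^2g^\mu_\alpha g^q_\beta/(\sin^2\theta_{\rm w}\cos^2\theta_{\rm w})$, $g^f=T_{3f}-Q_f\sin^2\theta_{\rm w}$ and $a^q_{\alpha\beta}=e^2Q_q-z^q_{\alpha\beta}$. We drop the last term of Eq.~(\ref{amp}) for now.

We regard $a^q$ and $\xi^q=s\eta^q$ as vectors with components $(LL,LR,RL,RR)$. For $e^2=4\pi/128$ and $\sin^2\theta_{\rm w}=0.23$,
\begin{equation}
\begin{aligned}
a^{u}&=(0.1173,\ 0.0425,\ 0.02125,\ 0.0850),\\
a^{d}&=(-0.0961,\ -0.02125,\ 0.02125,\ -0.0425),
\end{aligned}
\end{equation}
so that $B_q=|a^q|^2$ is $0.02325$ for up-type and $0.01194$ for down-type quarks. The cross sections are
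\begin{equation}\label{xs}
\frac{d\sigma(\mu^\mp p)}{dx\,dy}=\frac{sx}{16\pi}\sum_q
\Big[F_q^\mp\big(|M^q_{LL}|^2+|M^q_{RR}|^2\big)+F_q^\pm\big(|M^q_{LR}|^2+|M^q_{RL}|^2\big)\Big],
\end{equation}
where $F_q^-=q+(1-y)^2\bar q$ and $F_q^+=(1-y)^2q+\bar q$.

Let $q^+=q+\bar q$ and $Y(y)=1+(1-y)^2$. Since $F_q^++F_q^-=Yq^+$, the event density summed over the two beam charges is
\begin{equation}\label{n}
n(x,y)={\cal N}^2\,\frac{Y(y)}{xy^2}\sum_q q^+(x)\,\big|a^q+xy\,\xi^q\big|^2,
\qquad {\cal N}^2=\frac{\cal L}{32\pi s}.
\end{equation}
At fixed $x$, the interference now has the same $y$ dependence for every flavor and chirality. One condition on a weight therefore removes all of it.

\subsection*{Removing the Interference}

Suppose that the detector covers $\rho y_1<y<y_1$, where $y_1\le1$ may depend on $x$. Put $v=y/y_1$ and define
\begin{equation}
\langle f,g\rangle=\int_\rho^1 f(v)g(v)\,Y(v)\frac{dv}{v^2},\qquad I_k=\langle1,v^k\rangle .
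\end{equation}
We use the two polynomials
\begin{equation}
p_1=v,\qquad p_2=v(v-\bar v),\qquad \bar v=I_3/I_2 .
\end{equation}
They satisfy $\langle p_1,p_2\rangle=0$, $\langle p_1,p_1\rangle=I_2$ and
\begin{equation}
\langle p_2,p_2\rangle=\langle p_2,v^2\rangle=I_4-I_3^2/I_2\equiv h>0 .
\end{equation}
Our observables are
\begin{equation}\label{T}
T_j=\sum_{\rm events}w_j,\qquad w_j=\frac{x^2}{y_1}\,p_j(v)\,\frac{Y(v)}{Y(y)} .
\end{equation}
For a fully covering detector, $w_2$ is simply $x^2y\,(y-\tfrac7{16})$.

A sum over Poisson-distributed events has mean $\int wn$ and variance $\int w^2n$. Inserting Eq.~(\ref{n}) and changing variables from $y$ to $v$ gives
\begin{equation}\label{mean}
E[T_j]={\cal N}^2\sum_q\int dx\,x\,q^+(x)\,
\big\langle p_j,\ |a^q/y_1+xv\,\xi^q|^2\big\rangle .
\end{equation}
The term linear in $\xi$ is proportional to $\langle p_j,v\rangle$, which vanishes for $j=2$. In terms of the moments $m_N^q=\int_0^1x^{N-1}q^+dx$, define
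\begin{equation}
\Xi=\sum_qm_4^q\,|\xi^q|^2,\qquad
{\cal A}=\sum_qa^q\!\cdot\xi^q\int dx\,\frac{x^2q^+}{y_1}.
\end{equation}
The shifts from the SM values are then
\begin{equation}\label{shift}
\Delta T_1={\cal N}^2I_2\,(2{\cal A}+\bar v\,\Xi),\qquad
\Delta T_2={\cal N}^2h\,\Xi .
\end{equation}

Next we bound the SM variance $\sigma^2$ of $t_1T_1+t_2T_2$. Write $p=t_1p_1+t_2p_2$. Since $y\le v$ and $Y$ is decreasing, $Y(v)/Y(y)\le1$. Hence
\begin{equation}\label{var}
\sigma^2={\cal N}^2\sum_qB_q\int dx\,\frac{x^3q^+}{y_1^3}
\Big\langle p,\,p\,\frac{Y(v)}{Y(y)}\Big\rangle
\le{\cal N}^2V\,(t_1^2I_2+t_2^2h),
\end{equation}
where $V=\sum_qB_q\int dx\,x^3q^+/y_1^3$.

We measure the expected significance by $Z=\Delta T/\sigma$, the weighted form of $S/\sqrt B$. Taking $t_1=0$ gives our main result: {\it for every choice of the couplings},
\begin{equation}\label{main}
Z\ \ge\ Z_2={\cal N}\sqrt{\frac hV}\ \Xi .
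\end{equation}
If $T_2$ agrees with the SM, the couplings not rejected at significance $Z$ thus lie in the ellipsoid
\begin{equation}\label{ell}
\sum_qm_4^q\sum_{\alpha,\beta}\big(\eta^q_{\alpha\beta}\big)^2\ \le\
Z\left(\frac{32\pi V}{h\,{\cal L}\,s^3}\right)^{1/2}.
\end{equation}
Every term on the left is non-negative, so each coupling is bounded whatever values the others take.

To test one specified set of couplings, choose $t_j=\Delta T_j/\langle p_j,p_j\rangle$. Equations (\ref{shift}) and (\ref{var}) then give
\begin{equation}\label{both}
Z^2\ge Z_1^2+Z_2^2,\qquad Z_1={\cal N}\sqrt{I_2/V}\,(2{\cal A}+\bar v\,\Xi).
\end{equation}

We shall take $\rho=1/19$. For this value,
\[
(I_0,\dots,I_4)=(31.058,\ 4.4928,\ 1.2308,\ 0.58066,\ 0.36657),
\]
so that $\bar v=0.4718$ and $h=0.09263$. In the limit $\rho\to0$ one has $\bar v=7/16$ and $h=107/960$.

\subsection*{Scalar, Tensor and Flavor-changing Operators}

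The remaining dimension-six $\mu\mu qq$ operators do not interfere with the SM for massless fermions. Since $w_2$ changes sign, we must check that they cannot lower $T_2$.

A vector operator that changes the quark flavor adds a term proportional to $xY(y)$ to Eq.~(\ref{n}), weighted by the distribution of the incoming parton. It therefore adds a positive term to $\Xi$.

Scalar and tensor operators flip the muon helicity. Their amplitudes have the form $c_S\hat t+c_T(\hat s-\hat u)$, with $\hat t=-\hat sy$ and $\hat s-\hat u=\hat s(2-y)$. Reversing the muon charge exchanges $\hat s$ and $\hat u$, so the cross term cancels in the sum over charges. What remains in $n$ is a non-negative combination of $\phi_S=y^2$ and $\phi_T=(2-y)^2$.

At fixed $x$, such a term shifts $T_2$ by a positive multiple of
\begin{equation}\label{pos}
\int_\rho^1(v-\bar v)\,Y(v)\,\big[\Psi(y_1v)-\Psi(y_1\bar v)\big]\,dv,
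\qquad \Psi(y)=\frac{y\,\phi(y)}{Y(y)} .
\end{equation}
The subtracted constant is free because $\int(v-\bar v)Y\,dv=0$. It suffices to show that the square bracket has the sign of $v-\bar v$.

For the scalar, $\Psi_S=y^3/Y$ is increasing, so this is immediate. For the tensor, $\Psi_T=2y-y^3/Y$. Put $y_*=2-\sqrt2$. On $[0,y_*]$ we have $\Psi_T'\ge2-3y^2-2y^3>0$. Moreover,
\begin{equation}
\Psi_T-1=(y-1)(y^2-4y+2)/Y ,
\end{equation}
so $\Psi_T(y)\ge1=\Psi_T(y_*)$ on $[y_*,1]$. Since $y_1\bar v<y_*$, the bracket again has the required sign.

Both shifts are thus strictly positive. Equation (\ref{ell}) holds in the presence of all these operators, and $T_2$ bounds them as well. For $y_1=1$ and $\rho\to0$, the shapes $Y$, $\phi_S$ and $\phi_T$ contribute in the ratio $107:87:127$.

\subsection*{An Unknown Standard Model Rate}

So far the SM value of $T_2$ has been assumed known, as the SM rates are in Refs.~\cite{c98,c00,aydin}. For the vector operators this assumption can be removed. Replace $p_2$ by
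\begin{equation}
\tilde p_2=v^2-0.6931\,v+0.0606 ,
\end{equation}
the monic quadratic orthogonal to both $1$ and $v$. By Eq.~(\ref{mean}), the SM term now cancels together with the interference at each $x$:
\begin{equation}
E[\tilde T_2]={\cal N}^2\,\tilde h\,\Xi,\qquad
\tilde h=\langle\tilde p_2,\tilde p_2\rangle=0.03874 .
\end{equation}
The variance can be estimated from the data as $\sum\tilde w_2^2$. This null test needs neither the parton distributions nor the total luminosity. Equation (\ref{main}) holds for it with $h\to\tilde h$, which lowers the reach in $\Lambda$ only by the factor $(\tilde h/h)^{1/8}=0.90$.

\subsection*{The Best Possible Limit}

We now show that little can be gained over Eq.~(\ref{ell}). Take an ideal detector, with $y_1=1$ and $\rho\to0$. Allow any analysis of $x$, $y$ and the beam charge, with exactly known parton distributions.

Consider the couplings
\begin{equation}
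\xi^q=\sqrt c\,\big(a^q_{RR},\ 0,\ 0,\ -a^q_{LL}\big).
\end{equation}
Let $B'_q=(a^q_{LL})^2+(a^q_{RR})^2$ and $V'=\sum_qB'_qm_4^q$, so that $\Xi=cV'$. For these couplings the interference in Eq.~(\ref{xs}) vanishes for each beam separately. With $G^\pm=\sum_qB'_qF_q^\pm$, the excess and the SM densities obey
\begin{equation}
\delta n^\pm={\cal N}^2c\,x\,G^\pm\ge0,\qquad
n^\pm_{\rm SM}\ge{\cal N}^2\,G^\pm/(xy^2).
\end{equation}
By the Cauchy--Schwarz inequality, every choice of weights or cuts has
\begin{equation}\label{ceil}
Z^2\le\sum_\pm\int dx\,dy\,\frac{(\delta n^\pm)^2}{n^\pm_{\rm SM}}
\le{\cal N}^2c^2V'\int_0^1y^2Y\,dy=\frac{11}{30}\,\frac{{\cal N}^2\,\Xi^2}{V'} .
\end{equation}
The same bound applies to the likelihood-ratio $\chi^2$ used in Ref.~\cite{c98}, with any binning. Indeed, a bin with relative excess $r\ge0$ contributes $2n_{\rm SM}[r-\ln(1+r)]\le n_{\rm SM}r^2$.

A limit on $\Xi$ that holds in all directions must cover this one. We compare Eqs.~(\ref{ceil}) and (\ref{main}), using $\Lambda\propto\Xi^{-1/4}$ and $V/V'\le\max_qB_q/B'_q=1.108$. The result is
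\begin{equation}\label{opt}
1\le\frac{\Lambda_{\rm best}}{\Lambda_{T_2}}
\le\left(\frac{352}{107}\times1.108\right)^{1/8}<1.18
\end{equation}
for any parton distributions. If the luminosity may be divided between the charges in any other way, $Y$ in Eq.~(\ref{ceil}) is replaced by at most 2, and the bound becomes 1.27.

The simultaneous reach of unpolarized inclusive scattering therefore scales as ${\cal L}^{1/8}s^{3/8}$, up to the slow evolution of the moments. The ${\cal L}^{1/4}$ law holds only away from the flat directions.

\section*{Sensitivity Reach}

For the first design in Table \ref{t1} we take $0.05<y<0.95$, as in Ref.~\cite{c98}, and keep all $x$.

For the FCC-based designs we impose the muon acceptance of Ref.~\cite{aydin}, which limits the pseudorapidity to $\pm2.5$. This means $k<xy/(1-y)<K$, with $K=e^{5}E_\mu/E_p$ and $k=e^{-5}E_\mu/E_p$. The upper condition is $1/y_1=1+x/K$, and we include it exactly. In $V$ we use the upper bound $(1+x/K)^3\le1+x[(1+1/K)^3-1]$.

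The lower condition affects our region only for $x<x_0\simeq18k$. There we set $w_2=0$ and drop the unseen events from $T_1$, which preserves Eq.~(\ref{var}). The moment $m_4$ loses at most $x_0^2m_2$, and $m_3$ at most about $2km_2/I_2$. We neglect these losses. They change the reach by about 2\% at 63.2 TeV and by less than 0.5\% elsewhere.

The moments are obtained from the Les Houches benchmark input \cite{lh} at $\mu_0^2=2$ GeV$^2$, where $\alpha_s=0.35$:
\begin{equation}
\begin{aligned}
xu_v&=5.1072\,x^{0.8}(1-x)^3,& xd_v&=3.06432\,x^{0.8}(1-x)^4,\\
xg&=1.7\,x^{-0.1}(1-x)^5,& x\bar d&=0.1939875\,x^{-0.1}(1-x)^6,
\end{aligned}
\end{equation}
with $\bar u=(1-x)\bar d$ and $s=\bar s=0.2(\bar u+\bar d)$. The input moments are beta functions. We evolve them at leading order with five flavors to 10 TeV, where $\alpha_s=0.0731$. With $\Sigma_N=\sum_qm_N^q$,
\begin{equation}
\binom{\Sigma_N}{m_N^g}=e^{\tau P_N}\binom{\Sigma_N}{m_N^g}_{\!0},\qquad
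m_N^q-\frac{\Sigma_N}5=e^{\tau P_N^{qq}}\Big(m_N^q-\frac{\Sigma_N}5\Big)_{0}.
\end{equation}
Here $P_N$ is the matrix of moments of the one-loop splitting functions, and $\tau=\frac6{23}\ln(0.35/\alpha_s)=0.4084$. The results are in Table \ref{t2}.

\begin{table}[t]
\caption{\label{t2}Moments of $q+\bar q$ at 10 TeV. The gluon has $m_3^g=0.01424$.}
\centering
\begin{tabular}{c|ccccc}
&$m_2$&$m_3$&$m_4$&$m_5$&$m_6$\\ \hline\hline
$u$&0.2350&0.03674&0.010704&0.004073&0.001826\\
$d$&0.1445&0.01577&0.003735&0.001215&0.000479\\
$s$&0.0559&0.00233&0.000304&0.000064&0.000018\\
$c$, $b$ (each)&0.0427&0.00138&0.000159&0.000031&0.000008
\end{tabular}
\end{table}

Following Ref.~\cite{aydin}, we define the reach by $Z=2$. For flavor-universal couplings we write $\sum_{\alpha\beta}\eta_{\alpha\beta}^2=(4\pi/\Lambda_{\rm all}^2)^2$. For $y_1=1$, Eq.~(\ref{ell}) then becomes
\begin{equation}
\Lambda_{\rm all}\simeq6.0\ {\rm TeV}\,
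\left(\frac{\cal L}{{\rm fb}^{-1}}\right)^{1/8}\left(\frac{\sqrt s}{\rm TeV}\right)^{3/4}.
\end{equation}
Table \ref{t3} gives $\Lambda_{\rm all}$ with the acceptance included. It also gives the scale $\Lambda^q$ reached for any coupling of flavor $q$ when all other couplings are left free.

\begin{table}[t]
\caption{\label{t3}Simultaneous reach in TeV, valid for all signs and chiral structures. All rows but the last use $Z=2$.}
\centering
\begin{tabular}{l|ccccc}
$\sqrt s$ (TeV)&4.9&12.2&17.3&24.5&63.2\\ \hline\hline
$\Lambda_{\rm all}$&38&60&80&106&219\\
$\Lambda^u$&35&55&74&97&201\\
$\Lambda^d$&27&42&57&75&154\\
$\Lambda^s$&14&22&30&40&82\\
$\Lambda^c$, $\Lambda^b$&12&19&26&34&70\\ \hline
$\Lambda_{\rm all}$, SM rate unknown&34&54&72&95&196\\
$\Lambda_{\rm all}$, Eq.~(\ref{cl})&37&52&67&86&155
\end{tabular}
\end{table}

The $S/\sqrt B$ criterion is optimistic when events are few, because the signal itself adds to the variance. For vector couplings, the triangle inequality bounds the full standard deviation of $T_2$ by ${\cal N}\sqrt{hV}+\sigma_X$. Here
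\[
\sigma_X^2={\cal N}^2h'\max(1/y_1)\sum_qm_6^q|\xi^q|^2,\qquad h'=\int_\rho^1p_2^2\,Y\,dv=0.0395 .
\]
In the Gaussian approximation, a one-sided 95\% CL exclusion is therefore expected whenever
\begin{equation}\label{cl}
{\cal N}^2h\,\Xi\ge1.645\,\big({\cal N}\sqrt{hV}+\sigma_X\big).
\end{equation}
This more conservative reach is the last row of Table \ref{t3}.

To compare with Ref.~\cite{aydin}, we now switch on one flavor-universal chirality. Its Lagrangian, summed over ordered pairs of fermion species, has our normalization. In Eq.~(\ref{both}) we have $\Xi=0.01506\,\xi^2$ and ${\cal A}=(A_3+A_4/K)\,\xi$, where $A_N=\sum_qa^q_{\alpha\beta}m_N^q$. For $LL$, $RR$, $LR$ and $RL$ respectively,
\[
10^3(A_3,A_4)=(2.60,\,0.87),\ (2.41,\,0.74),\ (1.21,\,0.37),\ (1.22,\,0.32).
\]
The quartic $Z_1^2+Z_2^2$ increases with $|\xi|$ for either sign, because $\bar v^2I_2/h=2.96<8$. Each sign thus has a unique limit, given in Table \ref{t4}.

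\begin{table}[t]
\caption{\label{t4}$Z=2$ reach in TeV for one flavor-universal coupling at 50 fb$^{-1}$. The $2\sigma$ limits of Ref.~\cite{aydin} are in parentheses.}
\centering
\begin{tabular}{c|cccc}
$\sqrt s$ (TeV)&12.2&17.3&24.5&63.2\\ \hline\hline
$\Lambda^+_{LL}$&108 (83.2)&137 (112.3)&172 (147.5)&316 (274.7)\\
$\Lambda^-_{LL}$&83 (41.2)&89 (59.6)&107 (82.2)&224 (181.1)\\
$\Lambda^+_{RR}$&105 (78.4)&134 (106.1)&168 (140.6)&312 (269.6)\\
$\Lambda^-_{RR}$&74 (43.2)&83 (62.4)&106 (85.6)&226 (187.0)\\
$\Lambda^+_{LR}$&87 (54.4)&113 (71.8)&146 (94.8)&284 (186.5)\\
$\Lambda^-_{LR}$&61 (40.9)&83 (56.1)&112 (75.5)&240 (158.0)\\
$\Lambda^+_{RL}$&87 (54.5)&114 (71.7)&146 (93.2)&285 (182.5)\\
$\Lambda^-_{RL}$&61 (40.1)&83 (55.4)&112 (75.2)&240 (157.7)
\end{tabular}
\end{table}

All 32 entries improve, by factors between 1.15 and 2.0. The simultaneous reach $\Lambda_{\rm all}$ alone exceeds 24 of them, namely all but $\Lambda^+_{LL}$ and $\Lambda^+_{RR}$. The total luminosity and the significance criterion are those of Ref.~\cite{aydin}, but we need both beam charges and use different parton distributions. The comparison is not sensitive to the overall rate: halving all our event rates would lower $\Lambda_{\rm all}$ by 8\% and leave these inequalities intact.

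At 4.9 TeV, Eq.~(\ref{both}) gives 125 TeV for a positive $\eta^u_{LL}$ alone. This is well above the 46 TeV of Ref.~\cite{c98}. It lies between the $\mu^+$ and $\mu^-$ values of Ref.~\cite{c00}, 113 and 148 TeV, which is a useful check. We do not improve the one-coupling entries of Ref.~\cite{c00}. The advance over that work is the limit on all couplings at once.

\subsection*{Corrections}

Effects beyond Eq.~(\ref{n}) can leave a residual interference $2{\cal N}^2\sum_qr^q\cdot\xi^q$ in $\Delta T_2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Delta T_2\ge{\cal N}^2h\,\big(\Xi-2\epsilon\sqrt\Xi\big),\qquad
\epsilon^2=\sum_q\frac{|r^q|^2}{h^2m_4^q}.
\end{equation}
The allowed region remains bounded. A limit $\Xi\le\Xi_0$ weakens at most to $\sqrt\Xi\le\epsilon+\sqrt{\epsilon^2+\Xi_0}$. We have $\sqrt{\Xi_0}=0.025$ at 4.9 TeV and $\sqrt{\Xi_0}\ge0.064$ for the other designs. We evaluate $\epsilon$ for $y_1=1$.

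{\it The $Z$ mass.} The last term of Eq.~(\ref{amp}) contains $f(v)=m_Z^2/(sxv+m_Z^2)$, which obeys $|f(v)-f(\bar v)|\le(m_Z^2/sx)\,|1/v-1/\bar v|$. Hence
\begin{equation}
|r^q|\le(\bar vI_1-I_2)\,|z^q|\,m_2^q\,m_Z^2/s ,
\end{equation}
and Table \ref{t2} gives $\epsilon\le5.2\,m_Z^2/s$.

{\it QCD at order $\alpha_s$.} Any correction to $q^+$ that is independent of $y$ is still cancelled exactly. This covers the coefficient function of $F_2$ and the $\ln x$ part of $\ln Q^2$. Only the $\ln y$ from evolution and the longitudinal structure function \cite{am} survive. Their third moments give
\begin{equation}
r^q=a^q\,\frac{\alpha_s}{2\pi}\Big[J\Big(-\frac{25}9m_3^q+\frac7{30}m_3^g\Big)
-J_L\Big(\frac23m_3^q+\frac15m_3^g\Big)\Big],
\end{equation}
where $J=\int_\rho^1(v-\bar v)Y\ln v\,dv=0.2376$ and $J_L=\int_\rho^1(v-\bar v)v^2dv=0.0928$. Lowering $\bar v$ by 0.007 removes the terms in $m_3^q$ for all flavors at once. The gluon term leaves $r^q=6.1\times10^{-6}a^q$, or $\epsilon=1.1\times10^{-3}$.

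Together these two effects lower the simultaneous reach by at most about 6\% at 4.9 TeV, and by about 1\% at the FCC-based colliders. They also give the null test $\tilde T_2$ an SM offset, which has to be calculated and subtracted.

Like Refs.~\cite{c98,c00,aydin}, we omit electroweak logarithms and detector resolution. The former are probably the larger effect. A chirality-dependent factor $1+\gamma\ln v$ in the interference gives $\epsilon\le0.17\max|\gamma|$, so $|\gamma|=0.05$ would cost about 6\% at 12.2 TeV. Finally, a dimension-eight amplitude of size $4\pi Q^2/\Lambda^4$ enters $T_2$ with relative weight $|a|/2\pi$, about 2\% or less. The limits therefore apply to strongly coupled contact interactions. For weakly coupled mediators this term must be included.

\end{document}
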